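\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}

\newcommand{\p}[1]{\par\medskip\noindent{\bfseries\boldmath #1.}}
\newcommand{\out}{\operatorname{Out}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\inn}{\operatorname{Inn}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\HH}{\mathbb{H}^2}

\title[HNN-extensions of triangle groups: a short proof]{A short proof that every countable group is the outer automorphism group of an HNN-extension of a fixed triangle group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_i=\langle a, b; a^i, b^i, (ab)^i\rangle$. Logan proved that if $i\geq6$ then each countable group $Q$ is the outer automorphism group of an automorphism-induced HNN-extension $G$ of $T_i$, with $\aut(G)\cong G\rtimes Q$. We give a short, elementary proof, valid in the optimal range $i\geq4$. The original proof uses small cancellation theory to build malcharacteristic free subgroups. We instead place an element of finite order in the associated subgroup, after which a Frattini argument and ping-pong suffice.
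\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Matumoto showed that all groups occur as outer automorphism groups \cite{Mat89}. For a countable group $Q$, Bumagin--Wise found a finitely generated group $G$ with $\out(G)\cong Q$ \cite{BW05}, and Minasyan found such a group with property (T) and just two conjugacy classes \cite{Min09}. Logan then showed that $G$ can have a very simple form: one stable letter is added to a triangle group which does not depend on $Q$ \cite{Log19}. The purpose of this paper is to give a short proof of Logan's theorem.

\p{Main theorem}
Given a group $H$, a proper subgroup $K$ and an automorphism $\phi\in\aut(H)$, we write
\[
H\ast_{(K,\phi)}:=\langle H, t;\ tkt^{-1}=\phi(k),\ k\in K\rangle.
\]
HNN-extensions of this form are called \emph{automorphism-induced}. Our base groups are the \emph{equilateral triangle groups}
\[
T_i:=\langle a, b;\ a^i, b^i, (ab)^i\rangle.
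\]
A presentation $\mathcal{P}=\langle\mathbf{x};\mathbf{r}\rangle$ is \emph{countable} if $\mathbf{x}$ is finite or countably infinite, and $\pi_1(\mathcal{P})$ denotes the group it presents.

\begin{thmletter}
\label{thm:main}
Let $i\geq4$, let $\mathcal{P}$ be a countable presentation, and put $Q:=\pi_1(\mathcal{P})$. Then $T_i$ has an automorphism-induced HNN-extension $T_{\mathcal{P}}$ satisfying
\[
\out(T_{\mathcal{P}})\cong Q\qquad\text{and}\qquad\aut(T_{\mathcal{P}})\cong T_{\mathcal{P}}\rtimes Q.
\]
\end{thmletter}

For $i\geq6$ this is the main theorem of \cite{Log19}. The bound $i\geq4$ cannot be lowered. Indeed, $T_1$, $T_2$ and $T_3$ are finitely generated and virtually abelian, so all their subgroups are finitely generated. They therefore have only countably many HNN-extensions, whereas there are uncountably many countable groups.

\p{Torsion in place of malnormality}
As in \cite{Log19}, we take $K$ to be the kernel of a map from a subgroup $M\leq T_i$ onto $Q$. The difficulty is to ensure that the only automorphisms of $T_i$ which carry $K$ into itself are the conjugations by elements of $M$. Logan achieves this by making $M$ free and \emph{malcharacteristic}, that is, malnormal in $\aut(T_i)$. This takes fibre products of Stallings graphs, an analysis of annular small cancellation diagrams, and calculations with the automorphic images of long words \cite[Sections 5--7]{Log19}. Malnormal free subgroups can also be extracted from general theorems (see \cite{Kap99} for torsion-free hyperbolic groups and \cite{DGO17} for groups with torsion), but the work then lies in those theorems.

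We use no malnormal subgroups. Instead, we put the torsion element $a$ into $K$. Our group $M$ is the free product of $\langle a\rangle$ and a free group, so it has a single conjugacy class of cyclic subgroups of order $i$. Hence, up to conjugation by $M$, an automorphism carrying $K$ into itself lies in the stabiliser $S$ of $\langle a\rangle$ in $\aut(T_i)$. The group $S$ is finite, and a single application of ping-pong deals with it.

We also compute the automorphisms of the HNN-extension and of $T_i$ directly, so the proof of Theorem \ref{thm:main} quotes no result from \cite{Log19} or from the paper \cite{Log15} on which it builds. It uses only textbook facts about free products, actions on trees and the hyperbolic plane, which we recall where they are needed. Our groups $T_{\mathcal{P}}$ use different associated subgroups from Logan's, and we specify these geometrically rather than by words in $a$ and $b$.

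\p{Earlier work}
The overall scheme is Logan's. This includes the choice of $\phi$, and the device of padding $\mathcal{P}$ with redundant generators. Lemma \ref{lem:HNN} is a variant of \cite[Lemma 2.2]{Log19}. In its proof, the automorphisms $\alpha_m$ are due to Ate\c{s}--Logan--Pride (see \cite[Section 2]{Log15}), the use of property FA follows \cite{Pet99} and \cite[Section 4]{Log15}, and Step 3 is a simple case of the rigidity of Bass--Serre trees studied in \cite{Pet99} \cite{GHMR00} \cite{Lev04}. Lemma \ref{lem:isometry} is classical, as is the method of comparing areas of triangles (compare \cite{Kna68}), and Lemma \ref{lem:pingpong} is a standard use of Klein's ping-pong argument. Torsion was used to control automorphisms, in a different construction, by Bumagin--Wise \cite{BW05}. Jones realises groups as normaliser quotients in triangle groups by means of maximal subgroups \cite{Jon18}. He also removes unwanted symmetries of a map by adding a vertex of valency one, which is close in spirit to our use of $a$.

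\p{Outline of the paper}
Section \ref{sec:HNN} computes $\aut(H\ast_{(K,\phi)})$ under four conditions. Section \ref{sec:construction} gives the construction, in the form of Theorem \ref{thm:construction}. Section \ref{sec:triangle} checks the hypotheses of this theorem for $T_i$, and so proves Theorem \ref{thm:main}. Section \ref{sec:properties}, which is not needed for Theorem \ref{thm:main}, shows that the functorial and residual properties of Logan's groups hold for ours too.

\section{Automorphism-induced HNN-extensions}
\label{sec:HNN}
In this section we prove Lemma \ref{lem:HNN}, which turns Theorem \ref{thm:main} into a problem about subgroups of the base group. We compose maps from right to left, write $\gamma_h$ for the map $x\mapsto hxh^{-1}$, and write $\widehat{\delta}$ for the class in $\out(H)$ of $\delta\in\aut(H)$.

\p{Reduced words and trees}
Let $G=H\ast_{(K,\phi)}$. A \emph{pinch} is a word $tht^{-1}$ with $h\in K$, or a word $t^{-1}ht$ with $h\in\phi(K)$. A word $h_0t^{\epsilon_1}h_1\cdots t^{\epsilon_n}h_n$, with $h_j\in H$ and $\epsilon_j=\pm1$, is \emph{reduced} if it contains no pinch. By Britton's Lemma, all reduced words for a given element of $G$ have the same value of $n$, called the \emph{length} of the element \cite[Section IV.2]{LS77}. In particular, a word which involves $t$ but represents an element of $H$ contains a pinch.

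The group $G$ acts vertex-transitively on its Bass--Serre tree. One vertex $v$ has stabiliser $H$, and the stabilisers of the edges at $v$ are the $H$-conjugates of $K$ and of $\phi(K)$ \cite[Section I.5]{Ser80}. A group has \emph{property FA} if it fixes a vertex whenever it acts on a tree without inversions.

\begin{lemma}
\label{lem:HNN}
Let $K\trianglelefteq M\leq H$ and $\phi\in\aut(H)$ satisfy the following conditions:
\begin{enumerate}
\item\label{c:FA} $H$ has property FA;
\item\label{c:phi} $\phi^2\notin\inn(H)$;
\item\label{c:cent} $C_H(K)=1$; and
\item\label{c:rigid} if $\delta\in\aut(H)$ and $\delta(K)\leq K$ then $\delta=\gamma_m$ for some $m\in M$.
\end{enumerate}
Then $K\neq H$, and $G=H\ast_{(K,\phi)}$ satisfies $\out(G)\cong M/K$ and $\aut(G)\cong G\rtimes(M/K)$.
\end{lemma}

\begin{proof}
As $\phi$ is not inner, (\ref{c:rigid}) gives $K\neq H$. So $H$ fixes no edge at $v$, and $v$ is the only vertex it fixes. An element centralising $H$ must then fix $v$, whence $C_G(H)=Z(H)=1$ by (\ref{c:cent}). Let $D$ be the group of automorphisms of $G$ which fix $H$ pointwise. Since $C_G(H)=1$, we have $\inn(G)\cong G$ and $\inn(G)\cap D=1$. It remains to show that $\aut(G)=\inn(G)D$ and that $D\cong M/K$.

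\smallskip
\emph{Step 1: $M/K$ embeds in $D$.}
For $m\in M$, let $\alpha_m$ fix $H$ pointwise and send $t$ to $\phi(m)^{-1}tm$. This respects the relations of $G$ because $m$ normalises $K$. We have $\alpha_m\alpha_{m'}=\alpha_{mm'}$ and $\alpha_1=\mathrm{id}$, so $m\mapsto\alpha_m$ is a homomorphism $M\rightarrow D$. Its kernel consists of those $m$ with $tmt^{-1}=\phi(m)$, and so equals $K$ by Britton's Lemma.

\smallskip
\emph{Step 2: $\aut(G)=\inn(G)D$.}
Let $\alpha\in\aut(G)$. By (\ref{c:FA}), $\alpha(H)$ fixes a vertex, so after composing with an inner automorphism we may assume that $\alpha(H)\leq H$. Now $\alpha^{-1}(H)$ contains $H$ and also fixes a vertex, which must be $v$. Hence $\alpha$ restricts to an automorphism $\delta$ of $H$. Take a reduced word
\[
\alpha(t)=h_0t^{\epsilon_1}h_1\cdots t^{\epsilon_n}h_n,
\]
where $n\geq1$ as $t\notin H$. For each $k\in K$, both $\alpha(t)\,\delta(k)\,\alpha(t)^{-1}$ and $\alpha(t)^{-1}\,\delta\phi(k)\,\alpha(t)$ lie in $H$. Each of these two words therefore contains a pinch, and this can only be at its middle. We obtain the inclusions below, and the last column follows from them by (\ref{c:rigid}).
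\[
\begin{array}{lll}
\text{If }\epsilon_n=1 & \text{then }\gamma_{h_n}\delta(K)\leq K, & \text{so }\widehat{\delta}=1.\\[3pt]
\text{If }\epsilon_n=-1 & \text{then }\gamma_{h_n}\delta(K)\leq\phi(K), & \text{so }\widehat{\delta}=\widehat{\phi}.\\[3pt]
\text{If }\epsilon_1=1 & \text{then }\gamma_{h_0}^{-1}\delta\phi(K)\leq\phi(K), & \text{so }\widehat{\delta}=1.\\[3pt]
\text{If }\epsilon_1=-1 & \text{then }\gamma_{h_0}^{-1}\delta\phi(K)\leq K, & \text{so }\widehat{\delta}=\widehat{\phi}^{-1}.
\end{array}
\]
By (\ref{c:phi}), the classes $1$, $\widehat{\phi}$ and $\widehat{\phi}^{-1}$ are distinct. Hence $\epsilon_1=\epsilon_n=1$ and $\delta$ is inner, so $\alpha\in\inn(G)D$.

\smallskip
\emph{Step 3: every $\alpha\in D$ is some $\alpha_m$.}
The analysis of Step 2 applies with $\delta=\mathrm{id}$, so $\epsilon_1=\epsilon_n=1$. By (\ref{c:rigid}), and since $Z(H)=1$, the first and third inclusions give $h_n\in M$ and $h_0\in\phi(M)$. Thus $h_n$ normalises $K$ and $h_0$ normalises $\phi(K)$.

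Take any reduced word and substitute the word $\alpha(t)$ for $t$. A pinch could only appear at a junction between two copies of $\alpha(t)^{\pm1}$. Subwords $tht$ and $t^{-1}ht^{-1}$ give junctions at which the exponents of $t$ agree. A subword $tht^{-1}$, where $h\notin K$, gives $t(h_nhh_n^{-1})t^{-1}$. A subword $t^{-1}ht$, where $h\notin\phi(K)$, gives $t^{-1}(h_0^{-1}hh_0)t$. None of these is a pinch, so $\alpha$ multiplies all lengths by $n$. As $t$ is in the image of $\alpha$, we get $n=1$.

So $\alpha(t)=h_0tm$ with $m\in M$, and for all $k\in K$ we have
\[
\phi(k)=\alpha(t)\,k\,\alpha(t)^{-1}=h_0\phi(m)\,\phi(k)\,\phi(m)^{-1}h_0^{-1}.
\]
Therefore $h_0\phi(m)\in C_H(\phi(K))$, which is trivial by (\ref{c:cent}), and so $\alpha=\alpha_m$.
\end{proof}

\section{The construction underlying Theorem \ref{thm:main}}
\label{sec:construction}
In this section we use an element of finite order to produce subgroups $K$ and $M$ satisfying Conditions (\ref{c:cent}) and (\ref{c:rigid}) of Lemma \ref{lem:HNN}.

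\begin{theorem}
\label{thm:construction}
Let $H$ be a normal subgroup of a group $A$, let $a\in H$ be a non-trivial element of finite order, and put $S:=N_A(\langle a\rangle)$. Suppose that:
\begin{enumerate}
\item\label{h:FA} $H$ has property FA;
\item\label{h:phi} some $\phi\in\aut(H)$ has $\phi^2\notin\inn(H)$;
\item\label{h:aut} each automorphism of $H$ is conjugation by an element of $A$; and
\item\label{h:free} $H$ has a free subgroup $F$, with basis $x_0,x_1,x_2,\ldots$, such that the natural map $S\ast F\rightarrow A$ is injective.
\end{enumerate}
Then each countable presentation $\mathcal{P}$ gives an automorphism-induced HNN-extension $H_{\mathcal{P}}$ of $H$ with $\out(H_{\mathcal{P}})\cong\pi_1(\mathcal{P})$ and $\aut(H_{\mathcal{P}})\cong H_{\mathcal{P}}\rtimes\pi_1(\mathcal{P})$.
\end{theorem}

\begin{proof}
Let $\mathcal{P}=\langle\mathbf{x};\mathbf{r}\rangle$, and identify $\mathbf{x}$ with an initial segment (possibly all) of the sequence $x_1,x_2,\ldots$. Define
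\[
M:=\langle a,x_0,\mathbf{x}\rangle\leq H,\qquad
K:=\langle\langle a,x_0,\mathbf{r}\rangle\rangle_M,\qquad
H_{\mathcal{P}}:=H\ast_{(K,\phi)},
\]
where $\langle\langle\,\cdot\,\rangle\rangle_M$ denotes normal closure in $M$. By (\ref{h:free}), $M$ is the subgroup $\langle a\rangle\ast F(x_0,\mathbf{x})$ of $S\ast F$, and so $M/K\cong\pi_1(\mathcal{P})$. We verify the last two conditions of Lemma \ref{lem:HNN}.

An element of $C_H(K)$ commutes with $a$, so it lies in $S$. It also commutes with $x_0$ in $S\ast F$, so it is trivial.

Now suppose that an automorphism of $H$ carries $K$ into $K$. By (\ref{h:aut}) it is conjugation by some $g\in A$, and we must show that $g\in M$. In a free product, each element of finite order is conjugate into a factor \cite[Section IV.1]{LS77}. Applying this to $gag^{-1}\in M$ and comparing orders, we find $m\in M$ with $g\langle a\rangle g^{-1}=m\langle a\rangle m^{-1}$. Thus $s:=m^{-1}g$ lies in $S$, and
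\[
sx_0s^{-1}\in m^{-1}Km\leq M.
\]
In the normal form in $S\ast F$ of an element of $M$, every syllable from $S$ belongs to $\langle a\rangle$. Hence $s\in\langle a\rangle$, and $g=ms\in M$ as required.
\end{proof}

\section{Triangle groups}
\label{sec:triangle}
In this section we prove Theorem \ref{thm:main}. Lemmas \ref{lem:isometry} and \ref{lem:pingpong} supply Hypotheses (\ref{h:aut}) and (\ref{h:free}) of Theorem \ref{thm:construction} respectively.

\p{The action on the hyperbolic plane}
Fix $i\geq4$. There is a triangle $\Delta\subset\HH$ whose angles all equal $\pi/i$. Call its vertices $p_1,p_2,p_3$, and let $r_j$ be the reflection in the side opposite $p_j$. By Poincar\'e's theorem, $W:=\langle r_1,r_2,r_3\rangle$ is discrete with fundamental domain $\Delta$, and its orientation-preserving subgroup is $T_i$, with $a=r_2r_3$ and $b=r_3r_1$ \cite[Chapter II]{Mag74}. So the $W$-translates of $\Delta$ tile $\HH$, the quotient $\HH/T_i$ has area $2\area(\Delta)$, and the points with non-trivial stabiliser in $T_i$ are the vertices of the tiling. A \emph{mirror} is the axis of a reflection in $W$.

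Let $A$ be the normaliser of $T_i$ in the full isometry group of $\HH$, and let $S:=N_A(\langle a\rangle)$.

\begin{lemma}
\label{lem:isometry}
Each $\delta\in\aut(T_i)$ is conjugation by an element of $A$.
\end{lemma}

\begin{proof}
The isometries $\delta(a)$, $\delta(b)$ and $\delta(ab)$ preserve orientation and have order $i$, so they are rotations, with centres $p_1'$, $p_2'$ and $p_3'$ say. As $T_i$ has no global fixed point, $p_1'\neq p_2'$. Let $r_3'$ be the reflection in the line through these two points. Then $r_2':=\delta(a)r_3'$ and $r_1':=r_3'\delta(b)$ reverse orientation and have fixed points, so they are reflections, and
\[
\delta(a)=r_2'r_3',\qquad\delta(b)=r_3'r_1',\qquad\delta(ab)=r_2'r_1'.
\]
The axes of the $r_j'$ therefore cross pairwise, at $p_1'$, $p_2'$ and $p_3'$, and since $p_1'\neq p_2'$ they bound a triangle $\Delta'$. Each of the three rotations turns through twice the angle of $\Delta'$ at its centre. So each angle of $\Delta'$ is a positive multiple of $\pi/i$.

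The orientation-preserving subgroup of $W':=\langle r_1',r_2',r_3'\rangle$ is $\langle\delta(a),\delta(b)\rangle=T_i$, so $W'$ is discrete. Fix a point $o$ in the interior of $\Delta'$. In any $W'$-orbit, a point nearest to $o$ lies in $\Delta'$, because a point separated from $o$ by the axis of $r_j'$ is moved nearer to $o$ by $r_j'$. Hence the $T_i$-translates of $\Delta'\cup r_3'\Delta'$ cover $\HH$, and so $\area(\Delta')\geq\area(\Delta)$.

The area of a hyperbolic triangle is $\pi$ minus its angle sum, so every angle of $\Delta'$ is exactly $\pi/i$. Hyperbolic triangles with equal angles are congruent, so some isometry $g$ takes each $p_j$ to $p_j'$. Then $gr_jg^{-1}=r_j'$ for each $j$, and so conjugation by $g$ induces $\delta$.
\end{proof}

\p{Ping-pong}
We now find the free subgroup $F$.

\begin{lemma}
\label{lem:pingpong}
The group $T_i$ has a free subgroup $F$, with basis $x_0,x_1,x_2,\ldots$, such that the natural map $S\ast F\rightarrow A$ is injective.
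\end{lemma}

\begin{proof}
The group $S$ fixes the centre $p_1$ of the rotation $a$. It normalises $T_i$, so it permutes the finitely many vertices of the tiling in a ball about $p_1$ which contains $\Delta$. Only the identity fixes $p_1$, $p_2$ and $p_3$, so $S$ is finite. Hence some ray from $p_1$ has trivial stabiliser in $S$, and a narrow enough open sector $\Sigma$ about this ray satisfies $s\Sigma\cap\Sigma=\emptyset$ for all $s\in S\setminus\{1\}$. Every open sector in $\HH$ contains a half-plane, so by subdividing $\Sigma$ we find pairwise disjoint half-planes $P_0,P_1,P_2,\ldots$ inside it.

Each $P_n$ contains a mirror. Indeed, at a vertex $q\in P_n$ of the tiling which is far enough from the boundary of $P_n$, the complement of $P_n$ subtends an angle less than $\pi/i$. Two mirrors cross at $q$ at angle $\pi/i$, and they cannot both meet this complement. Let $\sigma_n\in W$ be the reflection in a mirror contained in $P_n$. It maps the complement of $P_n$ into $P_n$. Put
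\[
x_n:=\sigma_{2n}\sigma_{2n+1}\in T_i,\qquad X_n:=P_{2n}\cup P_{2n+1}.
\]
For $k\neq0$ the element $x_n^k$ is an alternating product of $\sigma_{2n}$ and $\sigma_{2n+1}$, so it maps the complement of $X_n$ into $X_n$. In particular, $x_n$ has infinite order.

Let $w$ be a non-empty product of non-trivial elements of the groups $S,\langle x_0\rangle,\langle x_1\rangle,\ldots$, in which consecutive terms come from different groups. Choose $N$ such that no term comes from $\langle x_N\rangle$, and apply the terms of $w$ in turn to a point of $X_N$. By induction, the point lies in $X_n$ after each term from $\langle x_n\rangle$, and outside $\Sigma$ after each term from $S$. It therefore ends outside $X_N$, and so $w\neq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Theorem \ref{thm:construction} with $H=T_i$. A group generated by $a$ and $b$, where $a$, $b$ and $ab$ have finite order, has property FA \cite[Example I.6.3.5]{Ser80}. Let $\phi$ be the automorphism of $T_i=\langle a,b,c;\ a^i,b^i,c^i,abc\rangle$ given by $a\mapsto b\mapsto c\mapsto a$. Then $\phi^2(b)=a$, while $a$ and $b$ have different images in the abelianisation $(\mathbb{Z}/i\mathbb{Z})^2$, so $\phi^2$ is not inner. The other two hypotheses are Lemmas \ref{lem:isometry} and \ref{lem:pingpong}. So $T_{\mathcal{P}}:=H_{\mathcal{P}}$ has the required properties.
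\end{proof}

\section{Functorial and residual properties}
\label{sec:properties}
In this section we check that the further properties obtained in \cite[Sections 4 and 8]{Log19} hold for our groups, by the same arguments as there. Fix $i\geq4$, together with $\phi$ and $x_0,x_1,\ldots$ as above, and write $M_{\mathcal{P}}$ and $K_{\mathcal{P}}$ for the subgroups in the proof of Theorem \ref{thm:construction}.

\p{Functorial properties}
Let $\mathcal{P}=\langle\mathbf{x};\mathbf{r}\rangle$ and $\mathcal{P}'=\langle\mathbf{x}';\mathbf{r}'\rangle$, where $\mathbf{x}\subseteq\mathbf{x}'$ are initial segments of $x_1,x_2,\ldots$, and suppose that each word of $\mathbf{r}$ is trivial in $\pi_1(\mathcal{P}')$. Then $K_{\mathcal{P}}\leq K_{\mathcal{P}'}$, so there is a surjection $T_{\mathcal{P}}\twoheadrightarrow T_{\mathcal{P}'}$ fixing $a$, $b$ and $t$. These surjections are closed under composition. Taking $\mathbf{x}=\mathbf{x}'$ shows that $\mathcal{P}\mapsto T_{\mathcal{P}}$ is a functor on Logan's category of presentations, in which a morphism adds relators. If $\mathbf{x}$ is finite then we may also take $\mathcal{P}'$ to be the free product $\mathcal{P}\ast\mathcal{Q}$ with any countable presentation $\mathcal{Q}$, and so $T_{\mathcal{P}}\twoheadrightarrow T_{\mathcal{P}\ast\mathcal{Q}}$.

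\p{Residual properties}
A subgroup is \emph{separable} if it is an intersection of subgroups of finite index. We use two known results. Finitely generated subgroups of $T_i$ are separable \cite{Sco78}. If $H$ is finitely generated and residually finite, and $K$ is separable in $H$, then $H\ast_{(K,\phi)}$ is residually finite \cite[Lemma 4.4]{BT78}.

\begin{proposition}
Let $\mathcal{P}=\langle\mathbf{x};\mathbf{r}\rangle$ be a countable presentation of a residually finite group. Then each non-trivial element of $T_{\mathcal{P}}$ survives in a quotient $T_{\mathcal{P}'}$, where $\mathcal{P}'=\langle\mathbf{x};\mathbf{r}'\rangle$ presents a finite group. If $\mathbf{x}$ is finite then $T_{\mathcal{P}}$ is residually finite.
\end{proposition}

\begin{proof}
Represent the element by a reduced word $w$. To say that $w$ is reduced is to say that certain elements of $T_i$, finitely many in number, lie outside $K_{\mathcal{P}}$. As $M_{\mathcal{P}}/K_{\mathcal{P}}$ is residually finite, they all lie outside some finite-index normal subgroup $K'$ of $M_{\mathcal{P}}$ containing $K_{\mathcal{P}}$. Now $K'=K_{\mathcal{P}'}$, where $\mathbf{r}':=K'\cap F(\mathbf{x})$. The word $w$ is still reduced in $T_{\mathcal{P}'}$, and so is non-trivial there. If $\mathbf{x}$ is finite then $M_{\mathcal{P}}$ and hence $K'$ are finitely generated, so $T_{\mathcal{P}'}$ is residually finite by the two results above. The last assertion follows.
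\end{proof}

\end{document}
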